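\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thmglobal}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\Jk}{J^{(k)}}

\title[Maharam measures for periodic type skew-products]{A direct proof of the measure classification for periodic type $\Z^m$-skew-products over Interval Exchange Transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tumarkin proved that the ergodic invariant Radon measures of a periodic type $\Z^m$-skew-product over an interval exchange transformation are exactly the Maharam measures. His proof passes to an adic coding and invokes a classification theorem of Aaronson, Nakada, Sarig and Solomyak. We give a short proof which needs neither. It rests on a single inequality for the measures of Rokhlin towers, which comes from minimality and compactness and is carried to all scales by self-similarity.
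\end{abstract}

\maketitle

\section{Introduction}

A typical interval exchange transformation (IET) preserves only one probability measure. Its extensions by $G=\Z^m$, which describe linear flows on periodic translation surfaces, may preserve many infinite measures. One then asks for a list of the ergodic invariant \textbf{Radon measures}, that is, those which are finite on compact sets.

The candidates go back to Maharam \cite{Maharam}. Let $T$ be a homeomorphism of a compact metric space $K$, let $\phi:K\to G$ be continuous, and form the \textbf{skew-product}
\[T_\phi(x,a)=(Tx,a+\phi(x)),\qquad (x,a)\in K\times G.\]
Given a homomorphism $\psi:G\to\R$, call a finite non-zero Borel measure $\nu$ on $K$ \textbf{$\psi$-conformal} if $\ud(\nu\circ T)/\ud\nu=e^{-\psi\circ\phi}$, that is, if
\[\nu(TU)=\int_U e^{-\psi\circ\phi}\,\ud\nu\quad\text{for all Borel } U\subset K.\]
Since $T_\phi(U\times\{a\})=TU\times\{a+g\}$ whenever $\phi=g$ on $U$, this condition holds if and only if the measure
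\begin{equation}\label{eqn:Maharam}
\mu(U\times\{a\})=e^{\psi(a)}\nu(U)
\end{equation}
is $T_\phi$-invariant. In that case $\mu$ is called a \textbf{Maharam measure}.

\subsection{Known results}
The Maharam measures are known to be the only ergodic invariant Radon measures in the following settings, among others.
\begin{enumerate}
\item Aaronson, Nakada, Sarig and Solomyak \cite{ANSS} treat certain skew-products over rotations, and skew-products over adic maps defined by an aperiodic function of finite memory. Pollicott and Sharp \cite{PS} apply the latter result to some pseudo-Anosov foliations on abelian covers.
\item Hooper, Hubert and Weiss \cite{HHW} treat the infinite staircase, and Hooper \cite{Hooper} treats renormalisable directions on a large family of infinite surfaces. Sarig \cite{Sarig} proves the analogous statement for horocycle flows on abelian covers.
\item Tumarkin \cite{Tumarkin} treats periodic type skew-products over IETs. He codes the IET by a Bratteli diagram, identifies the orbit relation of $T_\phi$ with the tail relation of a skew-product over the shift, and checks aperiodicity. The classification itself is then supplied by \cite[Theorems 2.1 and 2.2]{ANSS}.
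\end{enumerate}
In the self-similar setting, Conze and Fr\k{a}czek \cite{CF} study ergodicity for Lebesgue measure, and Berk, Fr\k{a}czek, Kotlewski and Trujillo \cite{BFKT} study the existence, uniqueness and dimension of conformal measures. Artigiani, Castorrini, Ravotti and Tumarkin \cite{ACRT} construct the Maharam measures using transfer operators, and refer to \cite{Tumarkin} for the classification.

\subsection{Our results}
We give a new proof of the main theorem of \cite{Tumarkin}. The terms in the statement are defined in section \ref{sec:background}.

\begin{thmglobal}[Tumarkin]\label{thm:main}
Let $T:K\to K$ be the compactification of an IET of $d$ intervals satisfying Keane's condition. Let $G=\Z^m$ with $m\geq1$, and let $\phi=(\phi_1,\dots,\phi_d)\in G^d$ have entries generating $G$. Assume that $T_\phi$ is of periodic type.
\begin{enumerate}[(I)]
\item For each homomorphism $\psi:G\to\R$ there is exactly one $\psi$-conformal probability measure $\nu_\psi$, and it has no atoms.
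\item The Maharam measure $\mu_\psi$ built from $\nu_\psi$ is an ergodic invariant Radon measure for $T_\phi$.
\item Any ergodic invariant Radon measure for $T_\phi$ is a multiple of some $\mu_\psi$.
\end{enumerate}
\end{thmglobal}

Keane's condition and the generation of $G$ are standing assumptions in \cite{Tumarkin}. Infinite completeness, also assumed there, follows from Keane's condition. The second theorem of that paper comes as a corollary.

\begin{thmglobal}[Tumarkin]\label{thm:continuity}
The map $\psi\mapsto\mu_\psi$ is continuous for the weak-* topology.
\end{thmglobal}

Apart from basic measure theory, the proofs use only the minimality of $T$ and the towers of Rauzy-Veech induction. They involve no symbolic coding, aperiodicity condition, Perron-Frobenius theory or ergodic decomposition.

\subsection{Structure of the paper}
Section \ref{sec:idea} explains the idea and section \ref{sec:background} fixes the definitions. The proof of Theorem \ref{thm:main} occupies sections \ref{sec:translation} and \ref{sec:proof}, and Theorem \ref{thm:continuity} is deduced in section \ref{sec:weak*}. Appendix \ref{app:towers} checks that the usual towers carry over to the compactification.

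\section{Idea of the proof of Theorem \ref{thm:main}}\label{sec:idea}

As in \cite{ANSS} and \cite{Sarig}, the aim is to show that translations in the $G$ coordinate preserve the class of an invariant measure $\mu$. We show that they fix every invariant set up to measure zero. This is a statement about essential values in the sense of Schmidt \cite{Schmidt}.

For Lebesgue measure there is a classical way to prove such statements, used for instance in \cite{CF}. One shows that a definite proportion of each floor $P$ of a tower returns to $P$ with the $G$ coordinate shifted by $\phi_i$. For an unknown measure $\mu$ the returning part of $P\times\{a\}$ might carry almost none of the mass.

Our observation is that one can afford to change $a$ by a bounded amount first. By minimality and compactness, every point reaches the returning part in a bounded number of steps of the induced map. So for some bounded $b$, \emph{both} $P\times\{a+b\}$ and $P\times\{a+b+\phi_i\}$ have at least a fixed fraction of the mass of $P\times\{a\}$. Summing over the floors shows that $\mu$ cannot be singular to its translate by $\phi_i$. The same estimate gives the uniqueness of conformal measures.

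\section{Background and definitions}\label{sec:background}

\subsection{Interval Exchange Transformations}
Let $d\geq2$, let $0=x_0<x_1<\dots<x_d=1$, and put $I_j=[x_{j-1},x_j)$. An \textbf{IET} with marked points $x_1,\dots,x_{d-1}$ is a bijection $F$ of $[0,1)$ which is a translation on each $I_j$. We assume \textbf{Keane's condition}: $F^n(x_i)\neq x_j$ for $n\geq1$, $0\leq i<d$ and $0<j<d$.

Let $D$ be the set of points of $(0,1)$ on the two-sided orbits of the marked points. The \textbf{compactification} $K$ is obtained from $[0,1]$ by splitting each $u\in D$ into two points $u^-<u^+$, and carries the order topology. An interval $[u,v)$ with endpoints in $D\cup\{0,1\}$ corresponds to the clopen set $[u^+,v^-]$, where $0^+=0$ and $1^-=1$. Every clopen set is a finite union of these. Let $K_j$ correspond to $I_j$, and let $T$ act on $K_j$ by the translation by which $F$ acts on $I_j$. Then $K$ is a Cantor set and $T$ is a minimal homeomorphism of $K$ (see \cite{Keane}, \cite[\S2]{MMY}). In particular $T$ has no periodic points.

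\subsection{Skew-products of periodic type}
We regard $\phi\in G^d$ as the function equal to $\phi_j$ on $I_j$ and on $K_j$. This defines skew-products $F_\phi$ and $T_\phi$. We write $S_n\phi=\sum_{l=0}^{n-1}\phi\circ T^l$, so that $T_\phi^n(x,a)=(T^nx,a+S_n\phi(x))$.

\textbf{Rauzy-Veech induction} (see \cite{Viana}) produces strictly decreasing intervals $I^{(n)}=[0,b_n)$. The first return map of $F$ to $I^{(n)}$ is an IET of $d$ intervals $I^{(n)}_j$, which we number from left to right. The return time is constant on each $I^{(n)}_j$. The images of these intervals before their return partition $[0,1)$, and each image lies inside one of the $I_i$.

\begin{defn}\label{def:periodic}
The skew-products $F_\phi$ and $T_\phi$ are of \textbf{periodic type} if for some $N\geq1$, with $\rho=b_N$, we have $I_j^{(N)}=\rho I_j$ for all $j$, and the map $(x,a)\mapsto(\rho x,a)$ conjugates $F_\phi$ to its first return map to $I^{(N)}\times G$.
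\end{defn}

From now on we assume this. The same then holds with $kN$ and $\rho^k$ in place of $N$ and $\rho$. Multiplication by $\rho$ defines a homeomorphism $\iota$ from $K$ onto a clopen subset of $K$. For $k\geq0$ put
\[\Jk=\iota^k(K),\qquad \Jk_j=\iota^k(K_j),\]
and let $q^{(k)}_j$ be the return time of $\Jk_j$ to $\Jk$. The sets $\Jk$ form a basis of neighbourhoods of $0$. The sets $T^l\Jk_j$ with $1\leq j\leq d$ and $0\leq l<q^{(k)}_j$ are the \textbf{floors of order $k$}. We need the following standard facts, which are verified, together with the claim about $\iota$, in Appendix \ref{app:towers}.

\begin{lemma}\label{lem:towers}
\begin{enumerate}[a)]
\item The floors of order $k$ partition $K$, and each lies in one of the $K_i$.
\item For $x\in K_j$ and $q=q^{(k)}_j$ we have $T^q(\iota^kx)=\iota^k(Tx)$ and $S_q\phi(\iota^kx)=\phi_j$.
\item Any clopen subset of $K$ is a union of floors of order $k$ for all large $k$.
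\end{enumerate}
\end{lemma}

\subsection{Invariant measures}
A Borel set $E\subset K\times G$ is \textbf{invariant} if $T_\phi E=E$. Its translates $E+g=\{(x,a+g):(x,a)\in E\}$ are then invariant too. A non-zero invariant measure is \textbf{ergodic} if every invariant set is null or has null complement.

For a Radon measure $\mu$ on $K\times G$ and $a\in G$, define a finite measure on $K$ by
\[\mu_a(U)=\mu(U\times\{a\}).\]
Let $P=T^l\Jk_j$ be a floor of order $k$. By Lemma \ref{lem:towers}(a), $S_l\phi$ takes a single value $s(P)$ on $\Jk_j$. Hence if $\mu$ is invariant,
\begin{equation}\label{eqn:floor}
\mu_a(P)=\mu_{a-s(P)}\big(\Jk_j\big)\quad\text{for all }a\in G.
\end{equation}
Recall also that, for any finite Borel measure on $K$, Borel sets can be approximated in measure by clopen sets.

\section{Translating invariant sets}\label{sec:translation}

\subsection{An inequality for towers}
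We first find returns to $K_j$ with displacement $\phi_i$. The reason they exist is that points close to $0$ begin with the same itinerary, a fact which \cite{Tumarkin} uses to check aperiodicity.

\begin{lemma}\label{lem:return}
For any $i,j$ there is an $n\geq1$ for which the open set
\[V_{ij}=\{x\in K_j:\ T^nx\in K_j,\ S_n\phi(x)=\phi_i\}\]
is non-empty.
\end{lemma}
\begin{proof}
By minimality, $T^l(0)\in K_j$ for some $l\geq0$. By continuity, for large $k$ we have $T^l\Jk\subset K_j$ and $S_l\phi$ is constant on $\Jk$. Take $y\in\Jk_i$ and $n=q^{(k)}_i$. By Lemma \ref{lem:towers}(b), $T^ny\in\Jk$ and $S_n\phi(y)=\phi_i$. So $x=T^ly$ and $T^nx$ both lie in $K_j$, and
\[S_n\phi(x)=S_n\phi(y)+S_l\phi(T^ny)-S_l\phi(y)=\phi_i.\qedhere\]
\end{proof}

\begin{prop}\label{prop:inequality}
There are an integer $L$ and a finite set $B\subset G$ such that for every invariant Radon measure $\mu$, all $i,j$, all $k\geq0$ and all $a\in G$,
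\begin{equation}\label{eqn:key}
\mu_a\big(\Jk\big)\leq L\sum_{b\in B}\min\Big\{\mu_{a+b}\big(\Jk_j\big),\ \mu_{a+b+\phi_i}\big(\Jk_j\big)\Big\}.
\end{equation}
\end{prop}
\begin{proof}
By minimality and compactness there is an $L$ such that every point of $K$ visits each of the $d^2$ sets $V_{ij}$ at some time $0\leq l<L$. Let $B$ be the set of all values of the sums $S_l\phi$ with $0\leq l<L$. Then
\[K\times\{a\}\subset\bigcup_{l=0}^{L-1}T_\phi^{-l}\big(V_{ij}\times(a+B)\big),\qquad\text{so}\qquad\mu_a(K)\leq L\sum_{b\in B}\mu_{a+b}(V_{ij}).\]
The set $V_{ij}\times\{a+b\}$ lies in $K_j\times\{a+b\}$, and its image under a power of $T_\phi$ lies in $K_j\times\{a+b+\phi_i\}$. Its measure is therefore at most that of either set. This proves \eqref{eqn:key} for $k=0$ and every invariant Radon measure.

For general $k$, Lemma \ref{lem:towers}(b) says that
\[(\iota^k\times\id)\circ T_\phi=T_\phi^{q_j^{(k)}}\circ(\iota^k\times\id)\quad\text{on }K_j\times G,\ \text{ for each } j.\]
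Hence $E\mapsto\mu\big((\iota^k\times\id)E\big)$ is again an invariant Radon measure. The case $k=0$ for this measure is \eqref{eqn:key}.
\end{proof}

\subsection{Invariant sets are fixed by translations}

\begin{prop}\label{prop:translation}
If $\mu$ is an invariant Radon measure and $E$ is an invariant set, then $\mu\big(E\,\triangle\,(E+g)\big)=0$ for all $g\in G$.
\end{prop}
\begin{proof}
The elements $g$ for which this holds for all invariant $E$ form a subgroup of $G$, so we may assume $g=\phi_i$. Each of $E\setminus(E+g)$ and $(E+g)\setminus E$ is invariant and disjoint from its own translate by $g$. So it suffices to show that an invariant set $E$ with $E\cap(E+g)=\emptyset$ is null.

Replace $\mu$ by its restriction to such an $E$; we must show that $\mu=0$. For each $c\in G$, the measures $\mu_c$ and $\mu_{c+g}$ are now carried by the disjoint sets $\{x:(x,c)\in E\}$ and $\{x:(x,c+g)\in E\}$. Fix $a\in G$ and $\varepsilon>0$. Approximating these sets, we find for each $b\in B$ a clopen set $U_b$ with
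\[\mu_{a+b}(U_b)+\mu_{a+b+g}(K\setminus U_b)<\varepsilon.\]
Choose $k$ so large that every $U_b$ is a union of floors of order $k$.

Let $P$ be a floor of order $k$, lying over $\Jk_j\subset\Jk$. Applying \eqref{eqn:key} with $a-s(P)$ in place of $a$, and using \eqref{eqn:floor} on both sides, we get
\[\mu_a(P)\leq L\sum_{b\in B}\min\big\{\mu_{a+b}(P),\ \mu_{a+b+g}(P)\big\}.\]
Bound the minimum by its first entry if $P\subset U_b$, and by its second entry otherwise. Summing over all $P$ gives $\mu_a(K)\leq L|B|\varepsilon$. As $\varepsilon$ and $a$ were arbitrary, $\mu=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Conformal measures: part (I)}
Fix a homomorphism $\psi:G\to\R$. Note that a probability measure $\nu$ is $\psi$-conformal if and only if
\begin{equation}\label{eqn:conformal}
\int(u\circ T)\,e^{-\psi\circ\phi}\,\ud\nu=\int u\,\ud\nu\quad\text{for all } u\in C(K).
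\end{equation}

\emph{Existence.} We take a limit of weighted orbit averages, in the manner of Patterson \cite{Patterson}. Let $w_n=e^{-\psi(S_n\phi(0))}$ and $t_k=q_1^{(k)}$. Since $T^{t_k}(0)\in\Jk$ and $0$ is not periodic, $t_k\to\infty$. Since $0\in\Jk_1$, Lemma \ref{lem:towers}(b) gives $w_{t_k}=e^{-\psi(\phi_1)}$ for all $k$. In particular $Z_k=\sum_{0\leq n<t_k}w_n\to\infty$. For the probability measure
\[\frac1{Z_k}\sum_{0\leq n<t_k}w_n\,\delta_{T^n(0)}\]
the two sides of \eqref{eqn:conformal} differ by $\big(w_{t_k}u(T^{t_k}0)-u(0)\big)/Z_k$, which tends to $0$. So any weak-* limit point of these measures is $\psi$-conformal.

\emph{Uniqueness.} We show that any two candidates are comparable, as one does for Gibbs measures. Let $\nu$ be a $\psi$-conformal probability measure and put $C=L\sum_{b\in B}e^{\psi(b)}$. Applied to the Maharam measure of $\nu$ with $a=0$, the relations \eqref{eqn:key} and \eqref{eqn:floor} give
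\[C^{-1}\nu\big(\Jk\big)\leq\nu\big(\Jk_j\big)\leq\nu\big(\Jk\big),\qquad\nu(P)=e^{-\psi(s(P))}\nu\big(\Jk_j\big)\]
for every floor $P$ over $\Jk_j$. Let $W_k$ be the sum of $e^{-\psi(s(P))}$ over the floors of order $k$. As $\sum_P\nu(P)=1$, we obtain $1\leq W_k\,\nu(\Jk)\leq C$, and hence
\[C^{-1}\,\frac{e^{-\psi(s(P))}}{W_k}\leq\nu(P)\leq C\,\frac{e^{-\psi(s(P))}}{W_k}.\]
These bounds do not depend on $\nu$. So any two $\psi$-conformal probability measures satisfy $\nu\leq C^2\nu'$ on floors, hence on clopen sets by Lemma \ref{lem:towers}(c), and hence on all Borel sets. In particular no two $\psi$-conformal measures are mutually singular.

If $\nu\neq\nu'$, then the positive and negative parts of $\eta=\nu-\nu'$ are non-zero and mutually singular. They are also $\psi$-conformal, as one sees by taking positive and negative parts in the identity $\eta\circ T=e^{-\psi\circ\phi}\eta$. This is a contradiction, so $\nu=\nu'$.

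\emph{Absence of atoms.} Let $E$ be the $T_\phi$-orbit of a point $(x,0)$, and take $g\neq0$. Since $x$ is not periodic, $E$ is disjoint from $E+g$. By Proposition \ref{prop:translation}, $\nu_\psi(\{x\})\leq\mu_\psi(E)=0$.

\subsection{Ergodicity: part (II)}
The measure $\mu_\psi$ is invariant and Radon by construction. Let $E$ be an invariant set with $\mu_\psi(E)>0$, and let $\mu$ be the restriction of $\mu_\psi$ to $E$. By Proposition \ref{prop:translation}, for any Borel $U\subset K$ and $a\in G$,
\[\mu_a(U)=\mu_\psi\big((E+a)\cap(U\times\{a\})\big)=e^{\psi(a)}\mu_\psi\big(E\cap(U\times\{0\})\big)=e^{\psi(a)}\mu_0(U).\]
Thus $\mu$ is a non-zero invariant measure of the form \eqref{eqn:Maharam}, so $\mu_0$ is $\psi$-conformal. By part (I), $\mu$ is a positive multiple of $\mu_\psi$. Therefore the complement of $E$ is $\mu_\psi$-null.

\subsection{Classification: part (III)}
Let $\mu$ be an ergodic invariant Radon measure. For $g\in G$ define $\mu^g(Y)=\mu(Y+g)$, which is a non-zero invariant Radon measure. If $\mu(Y)=0$, then $E=\bigcup_{n\in\Z}T_\phi^nY$ is invariant and null, so $\mu^g(Y)\leq\mu(E+g)=0$ by Proposition \ref{prop:translation}. Thus $\mu^g\ll\mu$.

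Both measures are invariant, so the density $\ud\mu^g/\ud\mu$ is invariant almost everywhere. By ergodicity it is a positive constant, which we write as $e^{\psi(g)}$. The identity $\mu^{g+h}=(\mu^g)^h$ shows that $\psi$ is a homomorphism. Hence $\mu_a=e^{\psi(a)}\mu_0$ for all $a$, so $\mu_0$ is $\psi$-conformal, and by part (I) $\mu$ is a multiple of $\mu_\psi$. \qed

\section{Weak-* continuity}\label{sec:weak*}

\begin{proof}[Proof of Theorem \ref{thm:continuity}]
Let $\psi_n\to\psi$. Then $e^{-\psi_n\circ\phi}\to e^{-\psi\circ\phi}$ uniformly on $K$, so every weak-* limit point of $(\nu_{\psi_n})$ satisfies \eqref{eqn:conformal} and equals $\nu_\psi$. By compactness, $\nu_{\psi_n}\to\nu_\psi$. A compactly supported continuous function on $K\times G$ vanishes outside finitely many sets $K\times\{a\}$, so \eqref{eqn:Maharam} gives $\mu_{\psi_n}\to\mu_\psi$.
\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:towers}}\label{app:towers}

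We first check that $\iota$ is well defined. A step of Rauzy-Veech induction cuts the interval at the largest of the points $x_i$, $F(x_i)$ with $0\leq i<d$. This point lies in $D$, because $0$ is the image of a marked point. The step either keeps the marked points or replaces $x_{d-1}$ by $F^{-1}(x_{d-1})$. Moreover, the orbits of a first return map are the intersections of the $F$-orbits with the smaller interval. By induction, $\rho\in D$, and the analogue of $D$ for the first return map to $[0,\rho)$ is $D\cap(0,\rho)$. By periodicity this set is also $\rho D$. So multiplication by $\rho$, with $u^\pm\mapsto(\rho u)^\pm$, is an order isomorphism $\iota$ from $K$ onto the clopen set $[0,\rho^-]$.

\emph{Parts (a) and (b).} The intervals $F^l(\rho^kI_j)$ with $0\leq l<q_j^{(k)}$ partition $[0,1)$, and each lies in one of the $I_i$. Their left endpoints lie in the $F$-invariant set $D\cup\{0\}$. They therefore correspond to clopen subsets of $K$, on each of which $T$ acts by the same translation as $F$. These subsets are the floors of order $k$, which proves (a). Part (b) is Definition \ref{def:periodic} for $kN$, read on these sets.

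\emph{Part (c).} We use the word floor also for the corresponding intervals in $[0,1)$. Call $u\in[0,1)$ a \emph{corner} if it is the left endpoint of a floor of order $k$ for all large $k$. It is enough to show that all points of $D$ are corners. By (a), the points $x_0,\dots,x_{d-1}$ are corners. Now let $u$ be any corner.
\begin{itemize}
\item If $F(u)=0$, then $F(u)$ is a corner. Otherwise $F(u)\notin[0,\rho^k)$ for large $k$. The floor starting at $u$ is then not the top of its tower, so its image is a floor starting at $F(u)$.
\item If $u=0$, then $F^{-1}(u)$ is a marked point. Otherwise $u\notin[0,\rho^k)$ for large $k$. The floor starting at $u$ is then not the base of its tower, so its preimage is a floor starting at $F^{-1}(u)$.
\end{itemize}
So the set of corners is invariant under $F^{\pm1}$, and it contains $D$. \qed

\end{document}
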